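\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}

\title{A one-point proof of the Fushchych--Yehorchenko theorem\\ on second-order differential invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fushchych and Yehorchenko found a functional basis of the second-order differential invariants of the Euclidean algebra, for any number of scalar functions of any number of variables. The hard part is the independence of the traces $\tr(U^iV^j)$ of two symmetric matrices, which they treat by induction on the dimension and the Cayley--Hamilton theorem. We prove the whole theorem in about a page by computing at one explicit point. There the hard part reduces to the fact that a nonzero polynomial of degree less than $k$ cannot have $k$ roots.
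\end{abstract}

\section{The theorem}

Let $u^1,\dots,u^m$ be scalar functions of $x\in\R^n$. Write $p_r$ for the gradient and $U_r$ for the Hessian of $u^r$, and put $U=U_1$. The space $J$ of second-order jets consists of all tuples $z=(x,u^r,p_r,U_r)_{1\le r\le m}$ with $x,p_r\in\R^n$, $u^r\in\R$ and $U_r$ a real symmetric $n\times n$ matrix.

A Euclidean motion $x\mapsto Qx+b$ sends $z$ to $(Qx+b,\,u^r,\,Qp_r,\,QU_rQ^{-1})$. The Euclidean algebra therefore acts on $J$ by the vector fields
\[
X_{A,b}(z)=(Ax+b,\;0,\;Ap_r,\;AU_r-U_rA),\qquad A^\top=-A,\quad b\in\R^n .
\]
A \emph{second-order differential invariant} is a smooth function on an open subset of $J$ that is annihilated by every $X_{A,b}$. The following polynomials are visibly unchanged by motions, so they are invariants:
\begin{equation}\label{list}
\begin{array}{ll}
u^r & (1\le r\le m),\\[2pt]
\tr U^k & (1\le k\le n),\\[2pt]
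p_r^\top U^{k-1}p_r & (1\le k\le n,\ \ 1\le r\le m),\\[2pt]
\tr(U^iU_r^{\,j})\qquad & (i\ge0,\ \ j\ge1,\ \ i+j\le n,\ \ 2\le r\le m).
\end{array}
\end{equation}
Let $\Phi\colon J\to\R^N$ be the map with these components. Their number is
\begin{equation}\label{count}
N=m+n+mn+(m-1)\frac{n(n+1)}2=\dim J-\frac{n(n+1)}2 .
\end{equation}

\begin{theorem}
For all $n,m\ge1$, the list \eqref{list} is a functional basis of the second-order differential invariants of the Euclidean algebra. Precisely, there is a dense open set $\Omega\subset J$, the complement of the zero set of a polynomial, such that:
\begin{enumerate}
\item[(a)] the differentials of the functions \eqref{list} are linearly independent at every point of $\Omega$;
\item[(b)] every invariant defined near a point of $\Omega$ equals $f\circ\Phi$ near that point, for some smooth $f$.
\end{enumerate}
\end{theorem}

This contains the main results of \cite[\S1.1]{FY}, namely Theorem~1 ($m=1$) and Theorem~2 (all $m$), stated there for $n\ge3$. The list \eqref{list} is their list $u^r$, $S_{jk}$, $R_k$ with repetitions removed.\footnote{Formula (0.3) of \cite{FY} has a stray factor in $R_k$. The intended expression is $p^\top U^{k-1}p$, as the proof of their Theorem~1 says.}

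As in \cite{FY}, functional dependence is meant locally, and it has to be. For $m\ge2$, the substitution $p_2\mapsto-p_2$ preserves \eqref{list} but changes the sign of the invariant $p_1^\top p_2$.

\section{Earlier proofs and what is new}

The proof of Fushchych and Yehorchenko \cite{FY} makes $U$ diagonal and uses three lemmas. Lemma~1 finds the rank of the rotation algebra. Lemma~2 treats one function by two Vandermonde determinants. Lemma~3, the main step, says that the traces $\tr(U^iV^j)$ with $1\le i+j\le n$ are independent. Its proof is an induction on $n$. It expresses one family of traces of $(n-1)\times(n-1)$ matrices through another, studies the Jacobian of this change with the Cayley--Hamilton theorem, and returns to size $n$. The return is only asserted, and it is not immediate: the induction gives independence in $U$ and $V$ jointly, while their block reduction (1.11) needs independence in $V$ alone.

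I know of no other proof for $m\ge2$ and general $n$. Yehorchenko's sequel \cite{Y} restates the result, calls independence the most difficult part, and again points to induction on the dimension. Kruglikov and Lychagin \cite{KL} treat $m=1$, in all orders, using the eigenframe of the Hessian. Components in an eigenframe also give independent invariants of several tensors; see Shariff \cite{S} for dimension three. These form a different basis. They determine the number $N$, but leave open whether the mixed traces in \eqref{list} are independent.

\medskip\noindent\textbf{What is new} is the proof in Section~3. It makes $U$ \emph{tridiagonal} and the \emph{other} Hessians diagonal. The gradient of $\tr(U^iV^j)$ in $V$ then stops at the $i$th superdiagonal, and along that superdiagonal its entries are the values of a monomial of degree $j-1$. So both exponents can be read from the gradient. The same test point does the work of the other two lemmas in a line each.

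The proof uses no induction on the dimension, no Cayley--Hamilton theorem and no spectral theorem, and it evaluates no determinant. Beyond elementary algebra it needs only the inverse function theorem. As a by-product, Section~4 determines exactly the matrices $U$ for which the mixed traces are independent as functions of $V$.

\medskip\noindent\textbf{Credit for ideas.} The cyclic vector of a tridiagonal matrix is classical, from the theory of Jacobi matrices and the Lanczos method. Testing independence at a regular diagonal matrix and a principal nilpotent one is a device from the argument-shift method of Mishchenko and Fomenko \cite{MF}; see Kostant \cite{K}. Our test point is a symmetric analogue. Their functions, the coefficients of $\tr(V+tU)^k$, differ from ours from degree four on, and we use none of their results. Step~3 below is the standard dimension count, also used in \cite{FY}.

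\section{The proof}

Let $T$ be the $n\times n$ matrix with $T_{ab}=1$ if $|a-b|=1$ and $T_{ab}=0$ otherwise. Let $D=\diag(2,2^2,\dots,2^n)$. We compute at the point
\[
z_0:\qquad x=0,\qquad u^r=0,\qquad p_1=\dots=p_m=e_1,\qquad U=T,\qquad U_2=\dots=U_m=D .
\]
The entry $(T^i)_{ab}$ counts the walks from $a$ to $b$ in $\{1,\dots,n\}$ with $i$ steps, each $\pm1$. Hence
\begin{equation}\label{band}
(T^i)_{ab}=0\ \text{ if }|a-b|>i,\qquad\quad (T^i)_{ab}=1\ \text{ if }|a-b|=i .
\end{equation}
In particular, for $i<n$ the last nonzero coordinate of $T^ie_1$ is the $(i+1)$st, so
\begin{equation}\label{cyclic}
e_1,\ Te_1,\ \dots,\ T^{n-1}e_1\quad\text{is a basis of }\R^n .
\end{equation}

\medskip\noindent\textbf{Step 1. The differentials of \eqref{list} are independent at $z_0$.}
The functions $\tr U^k$ involve only $U$. Every other function involves, apart from $U$, exactly one of the variables $u^r$, $p_r$, $U_r$. The Jacobian matrix is therefore block triangular, and it suffices to show that each group of functions has independent gradients in its own variable. On symmetric matrices we take gradients for the inner product $\tr(GH)$.

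For $u^r$ there is nothing to prove. The gradients of $p_r^\top U^{k-1}p_r$ in $p_r$ are the vectors $2T^{k-1}e_1$, and those of $\tr U^k$ in $U$ are the matrices $kT^{k-1}$. Both families are independent by \eqref{cyclic}.

By the product rule, the gradient of $\tr(U^iU_r^{\,j})$ in $U_r$ is the symmetric matrix
\[
G_{ij}=\sum_{s=0}^{j-1}D^{j-1-s}\,T^iD^s,
\qquad\text{with entries}\qquad
(G_{ij})_{a,a+d}=(T^i)_{a,a+d}\;(2^a)^{j-1}\sum_{s=0}^{j-1}2^{ds}.
\]
Suppose that $\sum c_{ij}G_{ij}=0$ is a nontrivial relation. Let $d$ be the largest $i$ for which some $c_{ij}\ne0$. By \eqref{band}, only the terms with $i=d$ contribute to the entry $(a,a+d)$, and they give
\begin{equation}\label{roots}
\sum_{j=1}^{n-d}c_{dj}\Bigl(\sum_{s=0}^{j-1}2^{ds}\Bigr)(2^a)^{j-1}=0\qquad(a=1,\dots,n-d).
\end{equation}
So a nonzero polynomial of degree less than $n-d$ has the $n-d$ roots $2,2^2,\dots,2^{n-d}$. This is impossible.

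\medskip\noindent\textbf{Step 2. The vectors $X_{A,b}(z_0)$ form a space of dimension $n(n+1)/2$.}
If $X_{A,b}(z_0)=0$, then $b=0$, $Ae_1=0$ and $AT=TA$. Thus $AT^ie_1=T^iAe_1=0$ for all $i$, and $A=0$ by \eqref{cyclic}.

\medskip\noindent\textbf{Step 3. Conclusion.}
The linear maps $d\Phi_z$ and $(A,b)\mapsto X_{A,b}(z)$ depend polynomially on $z$, and both have full rank at $z_0$. Let $\Omega$ be the set where both have full rank. It is the complement of the zero set of a nonzero polynomial, namely the product of the two sums of squares of maximal minors. So $\Omega$ is open and dense, and (a) holds.

Let $z\in\Omega$. The vectors $X_{A,b}(z)$ lie in $\ker d\Phi_z$, because $\Phi$ is invariant. By \eqref{count} this kernel has dimension $n(n+1)/2$, so they fill it. Complete $\Phi$ to local coordinates $(\Phi,y)$ on a coordinate box in $\Omega$ around $z$. Each $\partial/\partial y_l$ lies in $\ker d\Phi$, so it annihilates every invariant $F$. Hence $F$ depends only on $\Phi$ in this box, which is (b). \qed

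\section{Complements}

Nothing in this section is needed for the theorem.

\subsection*{The exact condition on $U$}

Step~1 also gives a sharp form of Lemma~3 of \cite{FY}.

\begin{proposition}
Fix a real symmetric $n\times n$ matrix $U$. The functions $V\mapsto\tr(U^iV^j)$, with $i\ge0$, $j\ge1$ and $i+j\le n$, are local coordinates on a dense open set of symmetric matrices $V$ if and only if $U$ has $n$ distinct eigenvalues.
\end{proposition}

\begin{proof}
If $U$ has a repeated eigenvalue, then $I,U,\dots,U^{n-1}$ are linearly dependent. So are the functions $\tr(U^iV)$, $0\le i<n$.

Suppose the eigenvalues are distinct, and let $v$ be the sum of the vectors of an eigenbasis. No nonzero polynomial in $U$ of degree less than $n$ kills $v$, so $v,Uv,\dots,U^{n-1}v$ is a basis. Apply the Gram--Schmidt process to it. In the resulting orthonormal basis, $U_{ab}=0$ for $a>b+1$ and $U_{b+1,b}\ne0$. By symmetry, $U$ is tridiagonal. Thus \eqref{band} holds for $U$, except that the entry $(U^d)_{a,a+d}$ is now the nonzero product $U_{a,a+1}\cdots U_{a+d-1,a+d}$. This factor cancels from the $a$th equation of \eqref{roots}. So the $n(n+1)/2$ gradients are independent at $V=D$, and hence on a dense open set.
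\end{proof}

\subsection*{The rotation, Poincar\'e and Galilei algebras}

The other three groups in the title of \cite{FY} are handled by the reductions used there, which we spell out. We do not revisit the further variants in that paper, such as the dilation, conformal and projective extensions.

\medskip\noindent\textbf{Rotations} \cite[Theorem 5, first list]{FY}.
\emph{A functional basis for the fields $X_{A,0}$ consists of \eqref{list} and $x^\top U^{k-1}x$, $1\le k\le n$.}

Take $x=e_1$ in $z_0$, and treat $x$ in Step~1 as one more vector $p_r$. The list grows by $n$ and the dimension of the algebra drops by $n$, so Steps~2 and~3 go through as before.

\medskip\noindent\textbf{Any signature} \cite[Theorem 6, first list]{FY}.
\emph{For the motions of a metric $g=\diag(\pm1,\dots,\pm1)$, a functional basis is}
\[
u^r,\qquad \tr (gU)^k,\qquad p_r^\top(gU)^{k-1}g\,p_r,\qquad \tr\bigl((gU)^i(gU_r)^j\bigr),
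\]
\emph{with the index ranges of \eqref{list}.} The Poincar\'e algebra is the case $g=\diag(1,-1,\dots,-1)$, with $n+1$ in place of $n$.

Choose a complex diagonal matrix $h$ with $h^2=g$. The linear substitution
\[
(x,u^r,p_r,U_r)\longmapsto(h^{-1}x,\;u^r,\;hp_r,\;hU_rh)
\]
turns \eqref{list} into the new list and identifies the two complexified motion algebras. By Steps~1 and~2, both maps in Step~3 have full rank at some complex point. So each has a maximal minor that is a nonzero real polynomial, and Step~3 applies.

\medskip\noindent\textbf{Galilei} \cite[Theorem 9, first list]{FY}.
Let $\mu\ne0$. On functions $\varphi(t,x)$, consider the algebra spanned by the translations in $t,x,\varphi$, the rotations of $x$, and the boosts $t\partial_{x_a}+\mu x_a\partial_\varphi$. Let $p$ and $U$ be the spatial gradient and Hessian of $\varphi$, let $w=\nabla\varphi_t$, and put
\[
\theta=\mu w+Up,\qquad M_1=2\mu\varphi_t+p^\top p,\qquad M_2=\mu^2\varphi_{tt}+2\mu\,p^\top w+p^\top Up .
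\]
\emph{A functional basis consists of $M_1$, $M_2$, $\tr U^k$ and $\theta^\top U^{k-1}\theta$, $1\le k\le n$.}

By translation invariance, an invariant depends only on $(\varphi_t,\varphi_{tt},w,U,p)$. The $a$th boost moves these variables with velocity $(-\varphi_{x_a},\,-2\varphi_{tx_a},\,-Ue_a,\,0,\,\mu e_a)$, so it annihilates $M_1$, $M_2$, $\theta$ and $U$. In the coordinates $(M_1,M_2,\theta,U,p)$ the boosts are therefore the translations of $p$. What remains is the action of rotations on two scalars, the vector $\theta$ and the matrix $U$. This is the case $m=1$ of the theorem with one extra scalar, which only adds a $1\times1$ identity block in Step~1.

\begin{thebibliography}{9}

\bibitem{FY} W.~I. Fushchych and I.~Yehorchenko, \emph{Second-order differential invariants of the rotation group $O(n)$ and of its extensions: $E(n)$, $P(1,n)$, $G(1,n)$}, Acta Appl. Math. \textbf{28} (1992), 69--92; arXiv:math-ph/0510042.

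\bibitem{K} B.~Kostant, \emph{Fomenko--Mischenko theory, Hessenberg varieties, and polarizations}, arXiv:0812.4630 (2008).

\bibitem{KL} B.~Kruglikov and V.~Lychagin, \emph{Differential invariants of the motion group actions}, arXiv:0712.3500 (2007).

\bibitem{MF} A.~S. Mishchenko and A.~T. Fomenko, \emph{Euler equations on finite-dimensional Lie groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 396--415.

\bibitem{S} M.~H.~B.~M. Shariff, \emph{On the smallest number of functions representing isotropic functions of scalars, vectors and tensors}, Quart. J. Mech. Appl. Math. \textbf{76} (2023), 143--161.

\bibitem{Y} I.~Yehorchenko, \emph{Invariants for sets of vectors and rank 2 tensors, and differential invariants for vector functions}, arXiv:1812.02918 (2018).

\end{thebibliography}
\end{document}
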